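\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{question}{\par\bigskip\noindent\textbf{Question}\hskip 2mm}{\smallskip}
\newenvironment{remark}{\par\bigskip\noindent\textbf{Remark}\hskip 2mm}{\smallskip}

\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Bol and Moufang loops with similar multiplication tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve A. Dr\'apal's problem of whether Bol or Moufang loops with similar
multiplication tables are isomorphic. Using the exchange of classes of
involutions due to G. P. Nagy \cite{Nagy}, we construct arbitrarily large
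nonisomorphic simple Bol loops whose tables differ in only ten columns. In
contrast, nonisomorphic Moufang loops of order $n$ differ in more than $n^2/16$
cells. For Moufang $2$-loops we prove the sharp bound $n^2/4$, which was
conjectured by A. Dr\'apal and P. Vojt\v echovsk\'y.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication which has a unit element and
whose table is a Latin square. It is a \emph{(right) Bol loop} or a
\emph{Moufang loop} if it satisfies
\[((xy)z)y=x((yz)y) \quad\mbox{or}\quad (xy)(zx)=(x(yz))x,\]
respectively. Groups are Moufang, and Moufang loops are Bol. The
\emph{distance} of two loops $(Q,\cdot)$, $(Q,\circ)$ of order $n$ is the number
of pairs $(x,y)$ with $xy\neq x\circ y$. A class of finite loops is
\emph{quadratic} if there is an $\alpha>0$ such that any two of its members of
order $n$ at distance less than $\alpha n^2$ are isomorphic.

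A. Dr\'apal proved that groups are quadratic with $\alpha=1/9$ \cite{D92}, and
that $2$-groups are quadratic with $\alpha=1/4$ \cite{D00}. Later, G. Ivanyos,
F. Le Gall and Y. Yoshida \cite{ILY} deduced the value $2/9$ for all groups from
the homomorphism test of \cite{BCLR}. The constants $1/4$ and $2/9$ are best
possible, see \cite{D03}.

At the conference Loops '99, Dr\'apal asked whether Moufang loops are quadratic,
and whether Bol loops are, see \cite{Problems}. Together with P. Vojt\v
echovsk\'y, he constructed many pairs of Moufang loops at distance $n^2/4$. They
conjectured that Moufang $2$-loops at a smaller distance are isomorphic
\cite[Conjecture 11.1]{DV}. To our knowledge, no positive constant was known
even for Moufang $2$-loops.

Our starting point is an idea from another problem. G. P. Nagy \cite{Nagy}
constructed infinitely many finite simple Bol loops of exponent $2$; the
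smallest was found independently by B. Baumeister and A. Stein \cite{BS}. In
order to make his loops simple, Nagy removes a few conjugacy classes from the
set of right multiplications and inserts other classes which represent the same
cosets. Such an \emph{exchange} alters a bounded number of columns of an
arbitrarily large table.

In this paper we show that exchanges decide both parts of Dr\'apal's problem.
Bol loops are not quadratic: two of them can be at distance $n$, and this is the
minimum (Theorem \ref{th:min}). Even simple Bol loops are not quadratic (Theorem
\ref{th:simple}). Conversely, Bol loops at distance at most $n^2/16$ differ,
after a small relabelling, only by an exchange of a few columns (Theorem
\ref{th:structure}). This cannot happen between distinct Moufang loops or in odd
order. Hence Moufang loops and Bol loops of odd order are quadratic (Corollary
\ref{co:quadratic}). The last two sections use a separate averaging argument to
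prove the conjecture of Dr\'apal and Vojt\v echovsk\'y (Corollary
\ref{co:quarter}). The group case is not used there, so we also obtain a new
proof of the theorem of \cite{D00}.

\section{Basic concepts}

For subloops, normality and the center we refer to \cite{Bruck}. Permutations
act on the right. The maps $R_a:x\mapsto xa$ are the columns of the table of
$Q$; they form the \emph{section} of $Q$ and generate its \emph{right
multiplication group}. In a Bol loop we write $aba=(ab)a$, and we have
$R_aR_bR_a=R_{aba}$ and $R_a^{-1}=R_{a^{-1}}$.

Moufang loops satisfy $(xy)^{-1}=y^{-1}x^{-1}$. By \emph{Moufang's theorem},
three elements of a Moufang loop which associate in some order generate a group.
A \emph{$2$-loop} is a loop whose order is a power of $2$. By G. Glauberman and
C. R. B. Wright \cite{GW}, Moufang $2$-loops are centrally nilpotent; so a
nontrivial one has a central involution.

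Let $G$ be a finite group, $H\leq G$, and let $K$ be the union of $\{1\}$ and
some conjugacy classes of involutions. We call $(G,H,K)$ an \emph{involutory
folder} if $K$ is a right transversal to $H$, that is, if $|K|=|G:H|$ and
$xy\notin H$ for distinct $x,y\in K$. Then $K$ is sharply transitive on the
right cosets of $H$, and $Hg\cdot Hk=Hgk$ $(k\in K)$ makes the set of cosets a
Bol loop of exponent $2$. If $H$ is core-free and $G=\langle K\rangle$, then $G$
is the right multiplication group of this loop and $K$ is its section.

The \emph{defect} $\delta(f)$ of a map $f$ from a finite loop $Q$ to a loop is
the proportion of pairs $(x,y)$ with $f(xy)\neq f(x)f(y)$. Thus two loops on the
same set have distance $\delta(\mathrm{id})n^2$. The symbol $\E$ denotes an
average. We will often use the following fact. If $x$ and $y$ are chosen
uniformly and independently from two cosets of a normal subloop (possibly $Q$
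itself), then $xy$ is uniform in the product coset, and $x,y,xy$ are pairwise
independent.

\section{The first construction}

We begin by isolating the step of \cite[Section 5]{Nagy} which we need.

\begin{lemma} \label{lm:exchange}
Let $(G,H,K)$ be an involutory folder. Let $X\subseteq K$ and $Y\subseteq G$ be
unions of classes of involutions with $|X|=|Y|$ and $HX=HY$. Then
$(G,H,(K\setminus X)\cup Y)$ is an involutory folder, and the tables of the two
loops differ in at most $|X|$ columns.
\end{lemma}
\begin{proof}
The new set is a $G$-invariant transversal. The column of $Hk$ is unchanged for
$k\in K\setminus X$.
\end{proof}

The loops in the next proof have enveloping groups of the wreath product type
studied by H. Kiechle and Nagy \cite[Section 5]{KN}.

\begin{theorem} \label{th:min}
Two different Bol loops on a set of $n$ elements have distance at least $n$. If
$n\geq 8$ is a power of $2$, then there are nonisomorphic Bol loops of exponent
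$2$ and order $n$ at distance exactly $n$.
\end{theorem}
\begin{proof}
Suppose that $(Q,\cdot)$ and $(Q,\circ)$ have distance less than $n$. Different
permutations differ in at least two places. Hence the set $P$ of equal rows and
the set $C$ of equal columns both have more than $n/2$ elements. Let $x,a\in Q$.
We can write $x=pk$ with $p\in P$, $k\in C$, and we can find $y\in P$ with
$yk\in P$. Put $b=(ka)k$ and $b'=(k\circ a)\circ k$. Then
\[y\circ b=yb=((yk)a)k=((y\circ k)\circ a)\circ k=y\circ b',\]
so $b=b'$. Therefore $(xa)k=pb=p\circ b'=(x\circ a)k$, and $xa=x\circ a$.

Now let $V$ be elementary Abelian of order $n/2$, let $G=(V\times V)\langle
t\rangle=V\wr C_2$ and $H=0\times V$. The involutions outside $V\times V$ are
the elements $(v,v)t$. Together with the elements $(v,v)$ they form an invariant
transversal $K$, whose loop is an elementary Abelian group. Take distinct
nonzero $a,b\in V$ and apply Lemma \ref{lm:exchange} with
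\[X=\{(a,a),(b,b)\},\qquad Y=\{(a,b),(b,a)\}.\]
Two columns change, each in $n/2$ places. As $(a,b)$ and $t$ induce noncommuting
permutations, the new loop is not an Abelian group.
\end{proof}

\begin{corollary}
Bol loops are not quadratic. \qed
\end{corollary}

\section{An infinite family of pairs of simple Bol loops}

We take the following facts from \cite[Lemmas 3.3, 3.4 and Theorem 3.6]{Nagy}.
\begin{description}
\item[(*)] There is a group $G$ with an elementary Abelian normal subgroup $J$
of order $32$ and $G/J\cong S_5$. The preimage of $A_5$ is $G'$, and its
involutions lie in $J$. The set $C$ of involutions outside $G'$ has $80$
elements. The unique minimal normal subgroup $J_0$ of $G$ has order $16$, and
its involutions are conjugate in $G$. There is a subgroup $H$ of order $40$
which maps onto $F_{20}=AGL(1,5)$, with $H\cap J=\langle z\rangle$ and
$J=J_0\times\langle z\rangle$. With $K=J_0\cup C$, the triple $(G,H,K)$ is an
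involutory folder of a simple loop of order $96$.
\end{description}
Since $G=\langle C\rangle J$, the group $G/\langle C\rangle$ is Abelian, and so
$G=\langle C\rangle$. No $c\in C$ commutes with $z$, since otherwise $cz\in C$
and $c\cdot cz\in H$.

Next we give coordinates for the module of \cite[Section 4]{Nagy}. Let
$\F_4=\{0,1,\omega,\omega^2\}$, and let $U$ consist of the vectors
$(u_i)_{i\in\mathbb Z_5}$ over $\F_4$ with sum $0$. Even permutations act by
permuting the coordinates; odd ones permute and square them. Then $U$ is an
$\F_2S_5$-module, and $U=[U,S_5]$ since a $5$-cycle fixes only $0$. Put
\[W=U\cap\F_2^5,\qquad T=\{u\in U\mid u_{i-1}+u_{i+1}=\omega u_i \mbox{ for all
} i\}.\]
Let $X$ be the set of vectors of weight $2$ in $W$. Let $Y$ be the set of
vectors obtained by permuting $(0,\omega,\omega,\omega,\omega)$ and
$(0,\omega^2,\omega^2,\omega^2,\omega^2)$. Both sets are $S_5$-invariant of size
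$10$.

\begin{lemma} \label{lm:module}
\begin{enumerate}[(i)]
\item $W$ is the only irreducible submodule of $U$, and $U/W\cong W\not\cong
J_0$.
\item $T$ is $F_{20}$-invariant, and there is an $F_{20}$-isomorphism $\psi:T\to
J_0$.
\item $U=W\oplus T$ and $X+T=Y+T$.
\item If $c$ is a transposition, then $|C_U(c)|=16$ and $C_U(c)\cap T=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u_i\neq 0$, and let $v\in W$ have weight $4$ with $v_i=0$. The images
of $u$ under the even four-group fixing $i$ add up to $u_iv$, and a
transposition fixing $i$ maps this to $u_i^2v$. As $u_i=1$ or $u_i+u_i^2=1$, the
submodule generated by $u$ contains $v$, hence $W$. The map $u\mapsto
(u_i+u_i^2)_i$ gives $U/W\cong W$. Unlike $J_0$, the module $W$ has two orbits
of nonzero vectors.

(ii) For $u\in T$ we have $u_{i-2}+u_{i+2}=\omega^2u_i$. So $T$ is invariant
under the odd permutation $i\mapsto 2i$, as well as under the translations. Its
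nonzero vectors are the $15$ multiples of the cyclic shifts of
$(0,1,\omega,\omega,1)$. An element of order $5$ acts irreducibly on $T$ and on
$J_0$. Since $F_{20}$ has two classes of elements of odd order, it has only one
nontrivial irreducible module over $\F_2$.

(iii) No nonzero vector of $T$ has three equal coordinates, while the sum of two
vectors of $W$, or of $(W\setminus X)\cup Y$, always has. So both sets are
transversals to $T$ in $U$.

(iv) A vector of $U$ is fixed by $(i\,j)$ if and only if $u_j=u_i^2$ and its
other three coordinates lie in $\F_2$. There are $16$ such vectors. If a nonzero
vector of $T$ has three coordinates in $\F_2$, then its other two are equal and
lie outside $\F_2$.
\end{proof}

Fix $k\geq 2$. Put $\mathscr U=U^k$, $\mathscr W=W^k$ and $\mathscr G=G\ltimes
\mathscr U$, where $J$ acts trivially. We write the elementary Abelian group
$\mathscr J=J+\mathscr U$ additively. A superscript $(i)$ places a vector or a
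subset of $U$ in the $i$th summand of $\mathscr U$. Define
\[\mathscr T=\{\psi(t_1)+t\mid t=(t_1,\ldots,t_k)\in T^k\},\qquad \mathscr
H=H\ltimes\mathscr T.\]
Let $\mathscr C=\{cu\mid c\in C,\ u\in C_{\mathscr U}(c)\}$; this is the set of
involutions of $\mathscr G$ outside $\mathscr J$. The next proof follows
\cite[Proposition 3.5]{Nagy}.

\begin{proposition} \label{pr:folder}
Put $\mathscr K_0=\mathscr C\cup(J_0+\mathscr W)$. Then $(\mathscr G,\mathscr
H,\mathscr K_0)$ is an involutory folder. Every minimal normal subgroup of
$\mathscr G$ equals $J_0$ or lies in $\mathscr W$, and $\mathscr H$ is
core-free.
\end{proposition}
\begin{proof}
We have $|\mathscr K_0|=96\cdot 16^k=|\mathscr G:\mathscr H|$. Suppose that
$xy\in\mathscr H$ for distinct $x,y\in\mathscr K_0$. By Lemma
\ref{lm:module}(iii), $J_0+\mathscr W$ meets $\mathscr H\cap\mathscr J=\langle
z\rangle+\mathscr T$ trivially. As $F_{20}$ contains no transposition, it
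follows that $x,y\in\mathscr C$. As $F_{20}$ has no element of order $3$, the
product $xy$ is a $2$-element. The involution in $\langle xy\rangle$ commutes
with $x$ and has an even image in $S_5$, so it lies in $\langle
z\rangle+\mathscr T$. By Lemma \ref{lm:module}(iv), its component in $\mathscr
U$ is zero. Thus it equals $z$, and an element of $C$ commutes with $z$, a
contradiction.

Let $M$ be a minimal normal subgroup. If $M\leq\mathscr U$, then $M\leq\mathscr
W$ by Lemma \ref{lm:module}(i). Otherwise $M\leq C_{\mathscr G}(\mathscr
U)=\mathscr J$, and $M$ projects isomorphically onto $J_0$. Since $J_0$ is not a
composition factor of $\mathscr U$, we get $M=J_0$. In neither case is
$M\leq\mathscr H$.
\end{proof}

For $x\in X$ there is a unique $y\in Y$ with $t=x+y\in T$. For $j\in J_0$, the
elements $j+x^{(1)}$ and $j+\psi(t)+y^{(1)}$ lie in the same coset of $\mathscr
T$, and so do $x^{(2)}$ and $y^{(2)}$. By Lemma \ref{lm:exchange}, the sets
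\[\mathscr K_1=\big(\mathscr K_0\setminus(J_0+X^{(1)})\big)\cup(J_0+Y^{(1)}),
\qquad \mathscr K_2=\big(\mathscr K_1\setminus X^{(2)}\big)\cup Y^{(2)}\]
define Bol loops $\mathscr Q_1$, $\mathscr Q_2$ of exponent $2$. The first one
is the loop of \cite[Theorem 5.2]{Nagy}, where it is also remarked that further
exchanges are possible.

\begin{theorem} \label{th:simple}
$\mathscr Q_1$ and $\mathscr Q_2$ are nonisomorphic simple Bol loops of exponent
$2$ and order $n=96\cdot16^k$. Their tables differ in ten columns, so their
distance is at most $10n$.
\end{theorem}
\begin{proof}
The normal subgroup $\langle\mathscr C\rangle$ contains $G$ and $[\mathscr
U,G]=\mathscr U$. So $\mathscr G$ is the right multiplication group of both
loops. Their sections meet $\soc(\mathscr G)=J_0+\mathscr W$ in $16^{k+1}-160$
and $16^{k+1}-170$ elements, hence the loops are not isomorphic.

Let $\mathscr K$ be either section. Take a nontrivial normal subloop, and let
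$\mathscr N\neq1$ be the kernel of the action of $\mathscr G$ on the factor
loop. Two right multiplications of the factor loop which agree at the unit are
equal. This means that
\begin{equation} \label{eq:kernel}
a,b\in\mathscr K \mbox{ and } ab\in\mathscr H\mathscr N \quad\mbox{imply}\quad
ab\in\mathscr N.
\end{equation}

We claim that $J_0\leq\mathscr N$. We may assume that $\mathscr N$ contains a
minimal normal subgroup $M\leq\mathscr W$. Take $x\in X$ and $y\in Y$ with
$t=x+y\in T$. There is an $m\in M$ with $x^{(1)}+m\in\mathscr K$. Indeed, if
$M=W^{(1)}$, take $m=x^{(1)}$; otherwise take $m$ with a component of weight $4$
in some position $i\geq2$. Now \eqref{eq:kernel}, applied to $x^{(1)}+m$ and
$\psi(t)+y^{(1)}$, gives $\psi(t)+t^{(1)}\in\mathscr N$. Here $\psi(t)\neq0$,
and $J_0$ and $\mathscr U$ have no common composition factor. The claim follows.

Since $K\subseteq\mathscr K$ and $G\cap\mathscr H=H$, the set $K$ determines a
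simple subloop of order $96$. By the claim, our normal subloop meets it
nontrivially, hence contains it. So $G=\langle K\rangle\leq\mathscr N$ and
$\mathscr U=[\mathscr U,G]\leq\mathscr N$. The factor loop is trivial.
\end{proof}

\section{Bol loops at small distance}

We now prove a converse of Lemma \ref{lm:exchange}. We correct a map by a
majority vote, as is done for groups in \cite{BCLR,BLR,D92}. By the above
examples, we cannot expect the corrected map to respect all columns.

\begin{theorem} \label{th:structure}
Let $Q$, $Q'$ be Bol loops, $|Q|=n$, and let $f:Q\to Q'$ have defect
$\delta\leq1/16$. Then there is a map $\varphi:Q\to Q'$ which differs from $f$
in at most $3\delta n/2$ places, such that $\varphi(1)=1$ and the set
\[Q_\varphi=\{a\in Q\mid \varphi(xa)=\varphi(x)\varphi(a)\mbox{ for all }x\in
Q\}\]
has at least $(1-5\delta)n$ elements. If $f$ is injective, then so is $\varphi$.
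\end{theorem}
\begin{proof}
Let $A$ be the graph of $f$ in the Bol loop $Q\times Q'$. For $m\in Q\times Q'$
put $\lambda(m)=|mA\setminus A|/n$ and $\rho(m)=|Am\setminus A|/n$. Both
functions have mean $\delta$ on $A$. If $m\neq m'$ have the same first
coordinate, then $ma$ and $m'a$ cannot both lie in $A$, nor can $am$ and $am'$.
Hence
\begin{equation} \label{eq:gap}
\lambda(m)+\lambda(m')\geq1,\qquad \rho(m)+\rho(m')\geq1.
\end{equation}

Fix $k\in A$ with $\rho(k)<1/2$. For $a\in A$, let $a'\in A$ have the same first
coordinate as $kak$; then $a\mapsto a'$ permutes $A$. From $R_{kak}=R_kR_aR_k$
we get $\rho(kak)\leq2\rho(k)+\rho(a)$. So, by \eqref{eq:gap}, $kak\neq a'$
implies $\rho(a)+\rho(a')\geq1-2\rho(k)$. This happens for a proportion at most
$2\delta/(1-2\rho(k))$ of the elements $a$. Now $((mk)a)k=m(kak)$ for every $m$.
Thus $(mk)a\in A$ whenever $kak=a'$ and $ma'\in A\cap Ak$. Since $|A\setminus
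Ak|=\rho(k)n$, we obtain
\begin{equation} \label{eq:step}
\lambda(mk)\leq\lambda(m)+\rho(k)+\frac{2\delta}{1-2\rho(k)}.
\end{equation}

Let $x\in Q$. The pairs $(b,k)\in A\times A$ such that $bk$ has first coordinate
$x$ form the graph of a permutation of $A$. One of them therefore satisfies
$\lambda(b)+\rho(k)\leq2\delta\leq1/8$. Define $\varphi(x)$ by
$bk=(x,\varphi(x))$. By \eqref{eq:step},
\[\lambda(x,\varphi(x))\leq\tfrac18+\tfrac16=\tfrac7{24}.\]
By \eqref{eq:gap}, every $m$ with $\lambda(m)<17/24$ lies on the graph of
$\varphi$. In particular, $\varphi$ and $f$ differ in at most $24\delta n/17$
places. If $f$ is injective, then \eqref{eq:gap} also holds for elements with
the same second coordinate, so $\varphi$ is injective.

Call $a\in Q$ good if $k=(a,f(a))$ satisfies $\rho(k)\leq1/5$. All but at most
$5\delta n$ elements are good. For such a $k$ and for $m$ on the graph of
$\varphi$, inequality \eqref{eq:step} gives
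$\lambda(mk)\leq\frac7{24}+\frac15+\frac5{24}<\frac{17}{24}$. Thus
$\varphi(xa)=\varphi(x)f(a)$ for all $x$ and all good $a$. Some good $a$ has
$\varphi(a)=f(a)$, so $\varphi(1)=1$. Then $\varphi(a)=f(a)$ for every good $a$,
and the good elements lie in $Q_\varphi$.
\end{proof}

\begin{remark}
Take two Bol loops at distance $\delta n^2\leq n^2/16$, and relabel the second
one by $\varphi$. Then their sections $K$, $K'$ differ in at most $5\delta n$
elements. The sets $K\setminus K'$ and $K'\setminus K$ are invariant under
$x\mapsto kxk$ for $k\in K\cap K'$. In exponent $2$, they are therefore unions
of conjugacy classes under the group $\langle K\cap K'\rangle$.
\end{remark}

\begin{proposition} \label{pr:noexchange}
In Theorem \ref{th:structure}, assume that $Q$ and $Q'$ are Moufang, or that $n$
is odd. Then $\varphi$ is a homomorphism.
\end{proposition}
\begin{proof}
We have $|Q_\varphi|>n/2$. If $a,b\in Q_\varphi$, then $a^{-1},aba\in Q_\varphi$
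by the rules $R_{a^{-1}}=R_a^{-1}$ and $R_{aba}=R_aR_bR_a$.

Let both loops be Moufang. Every $y\in Q$ is a product $ab$ with $a,b\in
Q_\varphi$. Hence
$\varphi(y^{-1})=\varphi(b)^{-1}\varphi(a)^{-1}=\varphi(y)^{-1}$. Taking
inverses, we see that $\varphi(bx)=\varphi(b)\varphi(x)$ for all $b\in
Q_\varphi$ and $x\in Q$. The identity $(bx)(ab)=(b(xa))b$, used in both loops,
now gives $\varphi((bx)y)=\varphi(bx)\varphi(y)$ for all $x$. So $y\in
Q_\varphi$.

Let $n$ be odd; here we use unique square roots, in the manner of \cite{Gl}. Let
$K$ be the section of $Q$. Since $K$ is closed under inverses and under
$(u,v)\mapsto uvu$, all powers of $R_aR_b$ lie in the sharply transitive set
$KR_b$. So $\langle R_aR_b\rangle$ is semiregular, $(R_aR_b)^n=1$, and
\[R_aR_b=(R_{aba}R_b)^{(n+1)/2}.\]
Thus $a$ is determined by $b$ and $aba$. Clearly $b$ is determined by $a$ and
$aba$. For a given $y$, the solutions $(a,b)$ of $aba=y$ therefore form the
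graph of a permutation of $Q$. One of them has $a,b\in Q_\varphi$, so $y\in
Q_\varphi$.
\end{proof}

With $f=\mathrm{id}$, we obtain:

\begin{corollary} \label{co:quadratic}
Two Moufang loops of order $n$ at distance at most $n^2/16$ are isomorphic. The
same holds for two Bol loops of odd order $n$. \qed
\end{corollary}

\section{Triples of signs}

This section contains three inequalities which we need for Moufang $2$-loops. A
\emph{sign triple} with means $(x,y,z)$ consists of pairwise independent random
variables $X,Y,Z$ with values $\pm1$ and these means. Its \emph{value} is $\E
XYZ$, and its \emph{excess} is $\E XYZ-xyz$. A sum without limits runs over
$k=1,2,3$, where $\{i,j,k\}=\{1,2,3\}$.

\begin{lemma} \label{lm:triple}
For a sign triple with means $(x,y,z)$, taken in any order, the following hold.
\begin{enumerate}[(i)]
\item The excess is at most $(1-e_1x)(1-e_2y)(1-e_3z)$ for all signs $e_i$ with
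$e_1e_2e_3=1$.
\item The excess is at most $(1+|x|)(1-|y|)(1-|z|)$, and at most
$(1-|x|)(1-\max(y^2,z^2))$.
\item With $(\nu_1,\nu_2,\nu_3)=(1-|x|,1-|y|,1-|z|)$, the value is at most
$1-\sum\nu_k+\frac76\sum\nu_i\nu_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Expand $\E(1-e_1X)(1-e_2Y)(1-e_3Z)\geq0$.

(ii) Let $e_2,e_3$ be the signs of $y,z$. For the second bound, use the first
one with the plus sign on the smaller of $|y|,|z|$.

(iii) If $xyz\geq0$, then (i) bounds the value by
$|xyz|+\nu_1\nu_2\nu_3=1-\sum\nu_k+\sum\nu_i\nu_j$. Let $xyz<0$ and
$|x|\leq|y|\leq|z|$. The first bound of (ii) adds $2|x|(\nu_3-|y|)$ to this
expression. If this term is positive, it is at most
$2|y|(\nu_3-|y|)\leq\frac12\nu_3^2\leq\frac16\sum\nu_i\nu_j$.
\end{proof}

We define the convex function $g=\max(g_1,g_2)$ on $\mathbb R^2$, where
\[g_1(x,y)=xy+\tfrac58(x^2+y^2)-\tfrac14,\qquad
g_2(x,y)=|x+y|-\tfrac54\big(1-\max(x^2,y^2)\big).\]
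It satisfies $g(x,y)=g(y,x)=g(-x,-y)$, and on $[-1,1]^2$ we have
\begin{equation} \label{eq:g}
g(x,y)\leq1+xy-\tfrac54\big(1-\max(x^2,y^2)\big).
\end{equation}
To a pair $(a_0,a_1)\in[-1,1]^2$ we attach the numbers
\begin{equation} \label{eq:pair}
s=\max(|a_0|,|a_1|),\quad t=\min(|a_0|,|a_1|),\quad \eps=1-s,\quad
w=\sgn(a_0a_1)\,t.
\end{equation}

\begin{lemma} \label{lm:block}
Let $s_k,t_k,\eps_k,w_k$ $(k=1,2,3)$ be attached to the pairs $(a_0,a_1)$,
$(b_0,b_1)$, $(c_0,c_1)$. Let $\theta=\pm1$ and $c_2=\theta c_0$. Let $B$ be the
sum of the values of four sign triples with means $(a_p,b_q,c_{p+q})$, where
$p,q\in\{0,1\}$. Then
\begin{align*}
B&\leq 2-\tfrac34\sum\eps_k+3\sum\eps_i\eps_j &&\mbox{if }\theta=-1,\\
B&\leq 1+\sum w_iw_j-\sum\eps_k\,g(w_i,w_j)+2\sum\eps_i\eps_j &&\mbox{if
}\theta=1.
\end{align*}
\end{lemma}
\begin{proof}
Put $B_0=2s_1s_2s_3$ if $\theta=-1$, and $B_0=s_1s_2s_3+\sum s_kw_iw_j$ if
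$\theta=1$. Put $m_k=\max(t_i,t_j)$. In view of \eqref{eq:g} and
$s_1s_2s_3\leq1-\sum\eps_k+\sum\eps_i\eps_j$, it suffices to prove
\begin{equation} \label{eq:block}
B\leq B_0+\tfrac54\sum\eps_k(1-m_k^2)+\sum\eps_i\eps_j.
\end{equation}
The number $B$ is the sum of $\Pi=\sum_{p,q}a_pb_qc_{p+q}$ and the four
excesses. Give each of the six entries a sign, arbitrarily if the entry is zero.
The signs of the four terms of $\Pi$ then have product $\theta$. In each pair,
call one entry of modulus $s_k$ large and the other one small. There are two
cases.

\emph{Case 1: one triple has three large entries, and each other triple has
one.} We have $\Pi\leq B_0$. For $\theta=-1$, this is clear when all entries
have modulus $s_k$, and it follows in general by multilinearity. For $\theta=1$,
\begin{align*}
2\Pi&=(a_0+a_1)(b_0+b_1)(c_0+c_1)+(a_0-a_1)(b_0-b_1)(c_0-c_1)\\
&\leq\textstyle\prod_k(s_k+w_k)+\prod_k(s_k-w_k)=2B_0.
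\end{align*}
By Lemma \ref{lm:triple}(ii), the first triple has excess at most
$2\min\eps_i\eps_j\leq\sum\eps_i\eps_j$. The triple whose only large entry is in
position $k$ has excess at most $\eps_k(1-m_k^2)$. This gives \eqref{eq:block}.

\emph{Case 2: one triple has three small entries, and each other triple has
one.} Let $E_0$ be the excess of the first triple. Let $E_k$ be the excess of
the triple whose only small entry is in position $k$, and write its term in
$\Pi$ as $\tau_ks_is_j$, where $\tau_k=\pm t_k$ carries the sign of the term.
Then
\[\Pi=\sum\tau_ks_is_j+\theta\tau_1\tau_2\tau_3,\]
and $\tau_i\tau_j=w_iw_j$ if $\theta=1$. For $x_k\geq t_k$ put
\[P(x_1,x_2,x_3)=\min_{e_1e_2e_3=\theta}\ \textstyle\prod_k(x_k-e_k\tau_k).\]
By Lemma \ref{lm:triple}(i), $E_0\leq P(1,1,1)$. We claim that
$\Pi+P(s_1,s_2,s_3)\leq B_0$. For $\theta=1$, take $e=(1,1,1)$. For $\theta=-1$,
average over the three choices of $e$ with one minus sign. This gives the bound
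$s_1s_2s_3+\frac23\sum\tau_ks_is_j-\frac13\sum s_k\tau_i\tau_j$, which is
multilinear in the $\tau_k$ and is at most $2s_1s_2s_3$ for $\tau_k=\pm s_k$.

As a function of $x_k$, the expression $P$ is the minimum of two affine
functions, one for each value of $e_k$. Since $e_j$ can still be chosen freely,
both slopes lie between $0$ and $(x_i+t_i)(x_j-t_j)$; here $i,j$ may be taken in
either order. By symmetry, let $t_1\leq t_2\leq t_3$. Lowering $x_3,x_2,x_1$ in
this order, we get
\begin{align*}
P(1,1,1)-P(s_1,s_2,s_3)
&\leq\eps_3(1+t_1)(1-t_2)+\big(\eps_2(1+t_1)+\eps_1(1+t_2)\big)(s_3-t_3)\\
&\leq\sum\eps_k(1-m_k^2)-(1+t_1)\eps_2\eps_3-(1+t_2)\eps_1\eps_3.
\end{align*}
By Lemma \ref{lm:triple}(ii), $E_1\leq(1+t_1)\eps_2\eps_3$ and
$E_2\leq(1+t_2)\eps_1\eps_3$. Moreover, $E_3$ is at most each of
$2\eps_1\eps_2$, $\eps_1(1-t_3^2)$ and $\eps_2(1-t_3^2)$. So
$E_3\leq\eps_1\eps_2+\frac14(\eps_1+\eps_2)(1-t_3^2)$. As $m_1=m_2=t_3$, these
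inequalities add up to \eqref{eq:block}.
\end{proof}

Let $q$ be a quadratic form on a finite $\F_2$-space $V$. We call $q$
\emph{regular} if the radical of its polar form contains no nonzero singular
vector; the radical then has dimension at most $1$. Put $D=(-1)^q$,
$\beta(u,u')=D(u)D(u')D(u+u')$ and
\[\kappa(u,u')=\beta(u,u')\Big(1+D(u)D(u')+\frac{D(u)+D(u')}2\Big).\]
Thus $\kappa$ equals $3\beta$, $0$ or $\beta$ according as two, one or none of
$u,u'$ are singular.

\begin{lemma} \label{lm:form}
Let $q$ be regular, $V\neq0$, and let $w_u\in[-1,1]$ for $u\in V$. Put
\[S=\E_{u,u'}\,\kappa(u,u')w_uw_{u'},\qquad
\Gamma_v=\E_u\sum_{e=\pm1}\frac{3+e\kappa(u,u+v)}2\,g(w_u,ew_{u+v}).\]
Then $S\leq1$, and $\Delta_v=\Gamma_v+\frac{13}3(1-S)\geq\frac75$ for all $v\in
V$.
\end{lemma}
\begin{proof}
Put $\mu=\E_uw_u^2\leq1$. From $g\geq g_1$ and $|\kappa|\leq3$ we get
\begin{equation} \label{eq:Gamma}
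\Gamma_v\geq\E_u\,\kappa(u,u+v)w_uw_{u+v}+\tfrac{15}4\mu-\tfrac34
\geq\tfrac34\mu-\tfrac34.
\end{equation}
Let $w^+$ and $w^-$ be the parts of $w$ supported on the singular and on the
nonsingular vectors. Let $(\Phi w)_u=\E_{u'}\beta(u,u')w_{u'}$. With the inner
product given by averaging,
\[S=3\langle w^+,\Phi w^+\rangle+\langle w^-,\Phi w^-\rangle.\]
If the polar form has rank $2l$, then $4^l\Phi^2$ is the operator of averaging
over the cosets of the radical. So $\Phi$ has norm $2^{-l}$. We also note that a
form
\begin{equation} \label{eq:five}
a^2+b^2+c^2\pm2ab\pm2ac\pm2bc
\end{equation}
with an odd number of minus signs is at most $5$ on $[-1,1]^3$. Indeed, it is
convex in each variable, and at a vertex some mixed term is negative.

\emph{Case 1: $\dim V\geq4$.} Here $l\geq2$, and at most $3/4$ of the vectors
are singular. So $S\leq\frac14\mu+\frac38$, and \eqref{eq:Gamma} gives
$\Delta_v\geq\frac{47}{24}-\frac13\mu\geq\frac{13}8$.

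\emph{Case 2: $\dim V=3$, or $V$ is an anisotropic plane.} In dimension $3$,
each coset of the radical contains one vector of each kind. The averages of
$w^\pm$ over these cosets have modulus at most $1/2$, so $\langle w^\pm,\Phi
w^\pm\rangle\leq1/8$. For the plane, \eqref{eq:five} gives $S\leq(3+5)/16$. In
both cases $S\leq1/2$, and $\Delta_v\geq\frac{13}6-\frac34=\frac{17}{12}$.

\emph{Case 3: $\dim V=1$, or $V$ is a hyperbolic plane.} In dimension $1$ we
have $S=(3w_0^2+w_1^2)/4$. The plane has one nonsingular vector $u_4$, and
$S=(3F+w_{u_4}^2)/16$, where $F$ is a form \eqref{eq:five} in the other three
values of $w$. In both cases $S\leq1$ and $S\leq\frac32\mu$. If $\dim V=1$ or
$v=0$, then the average in \eqref{eq:Gamma} is nonnegative. So
$\Gamma_v\geq\frac52S-\frac34$ and $\Delta_v\geq\frac74$.

It remains to consider $v\neq0$ in the hyperbolic plane. Number the singular
vectors so that $v=u_1+u_2=u_3+u_4$. Put
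\[x=w_{u_1},\quad y=\beta(u_1,u_2)w_{u_2},\quad r=|w_{u_3}|,\quad
p=|x+y|,\quad m=|x-y|.\]
Then $F\leq p^2+r^2+2rm$ and $\frac{13}3(1-S)\geq\frac{13}{16}(5-F)$. Using
$g_1$ for the pair $u_1,u_2$ and $g_2$ for the pair $u_3,u_4$, we get
\[\Gamma_v\geq\frac32\Big(\frac{9p^2+m^2-4}{16}+r-\frac54(1-r^2)\Big).\]
In the sum of these bounds, $p^2$ has a positive coefficient. Therefore
\[\Delta_v\geq\tfrac{29}{16}+\tfrac32r+\tfrac{17}{16}r^2+\tfrac3{32}m^2
-\tfrac{13}8rm,\qquad 0\leq m\leq2.\]
Put $\phi(r)=\frac{29}{16}-\frac74r+\frac{17}{16}r^2$. If $r\leq\frac14$, then
$\Delta_v\geq\phi(r)\geq\phi(\frac14)>\frac75$. If $r\geq\frac14$, then the
right hand side decreases in $m$ on $[0,2]$, so
$\Delta_v\geq\phi(r)+\frac38\geq\frac{35}{16}-\frac{49}{68}>\frac75$.
\end{proof}

\section{Moufang 2-loops}

In the next two statements, $M$ is a Moufang $2$-loop with a fixed central
involution, which we write as $-1$.

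\begin{lemma} \label{lm:zeta}
Let $\zeta\in M$ map to a central involution of $M/\{\pm1\}$. Define signs $D$
and $\beta$ by $x\zeta=D(x)\zeta x$ and $(\zeta x)y=\beta(x,y)\zeta(xy)$. Then
\begin{equation} \label{eq:zeta}
(\zeta^ix)(\zeta^jy)=\beta(x,y)^iD(x)^j\zeta^{i+j}(xy)\qquad(i,j\in\{0,1\}).
\end{equation}
Moreover, there is a homomorphism of $M$ onto an $\F_2$-space $V$ such that $D$
and $\beta$ come from a regular quadratic form on $V$. If $V=0$, then $\zeta$ is
central.
\end{lemma}
\begin{proof}
By Moufang's theorem, $\beta(x,y)=1$ if and only if $\langle\zeta,x,y\rangle$ is
a group, and the associator of $\zeta,x,y$ in any order is $\beta(x,y)$. Hence
$\beta$ is symmetric, $\beta(x,x)=1$, and $\beta(x,y)=\beta(x,\zeta
y)=\beta(x,xy)$. We obtain $x(\zeta y)=D(x)\zeta(xy)$, and \eqref{eq:zeta}
follows. Replacing $z$ by $\zeta z$ in $(xy)(zx)=(x(yz))x$, we get
\[D(xy)\beta(x,z)=D(x)D(y)\beta(x,yz).\]
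With $z=1$, this says that $\beta(x,y)=D(x)D(y)D(xy)$. Then it says that
$\beta(x,yz)=\beta(x,y)\beta(x,z)$.

So $x\mapsto\beta(x,\cdot)$ is a homomorphism onto an $\F_2$-space $V_0$, on
which $\beta$ induces a nondegenerate alternating form. Let $q_0$ be a quadratic
form with this polar form. Then $D=(-1)^{q_0+\ell}$ for a homomorphism
$\ell:M\to\F_2$. The image $V$ of $M$ in $V_0\times\F_2$, with the form
$q_0+\ell$, is as required. If $V=0$, then $D=\beta=1$, so $\zeta$ is central.
\end{proof}

For a real function $h$ on $M$, put $\Lambda(h)=\E_{x,y}h(x)h(y)h(xy)$. For
elementary Abelian groups, this quantity is analyzed in \cite{BCHKS} by the
Fourier transform. We will average $h$ over one central involution at a time.

\begin{proposition} \label{pr:character}
Let $h:M\to\{\pm1\}$ satisfy $h(-x)=-h(x)$ and $\Lambda(h)>1/2$. Then there is a
homomorphism $\chi:M\to\{\pm1\}$ with $\chi(-1)=-1$ which differs from $h$ in
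fewer than $|M|/8$ places.
\end{proposition}
\begin{proof}
For a normal subloop $N$ with $-1\notin N$, let $h_N$ be the function on $M/N$
given by the averages of $h$ over the cosets. Put $\nu(N)=1-\E|h_N|$. If $x,y$
run over two cosets of $N$, then $h(x),h(y),h(xy)$ form a sign triple. So Lemma
\ref{lm:triple}(iii) gives
\[\tfrac12<\Lambda(h)\leq1-3\nu(N)+\tfrac72\nu(N)^2,\]
which implies
\begin{equation} \label{eq:barrier}
\nu(N)\notin\big[\tfrac3{13},\tfrac8{13}\big].
\end{equation}
The trivial subloop has $\nu=0$. Choose $N$ maximal subject to $-1\notin N$ and
$\nu(N)<3/13$, and write $\bar M=M/N$, $\bar h=h_N$. We claim that $\bar
M=\{\pm1\}$.

Suppose not. Then $\bar M/\{\pm1\}$ has a central involution. Let $\zeta\in\bar
M$ be a preimage, put $\theta=\zeta^2=\pm1$, and apply Lemma \ref{lm:zeta} to
$\bar M$. Let $\eps(x)$ and $w(x)$ be attached to the pair $(\bar h(x),\bar
h(\zeta x))$ by \eqref{eq:pair}. Then $\bar\eps=\E_x\eps(x)\leq\nu(N)<3/13$.

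For $x,y\in\bar M$, let $B(x,y)$ be the sum of the values of the four sign
triples which belong to the pairs of cosets $(\zeta^ix,\zeta^jy)$. Then
$\E_{x,y}B(x,y)=4\Lambda(h)$. Changing the signs of two variables does not
affect the value of a triple. So, by \eqref{eq:zeta}, Lemma \ref{lm:block}
applies to $B(x,y)$ with
\[a_i=\beta(x,y)^i\,\bar h(\zeta^ix),\qquad b_j=D(x)^j\,\bar h(\zeta^jy),\qquad
c_l=\bar h(\zeta^l(xy)).\]
Here $(\eps_1,\eps_2,\eps_3)=(\eps(x),\eps(y),\eps(xy))$ and
\[(w_1,w_2,w_3)=\big(\beta(x,y)w(x),\ D(x)w(y),\ w(xy)\big).\]

If $\theta=-1$, we get $4\Lambda(h)\leq2-\frac94\bar\eps+9\bar\eps^2\leq2$, a
contradiction.

Let $\theta=1$ and $V\neq0$. For $u\in V$, let $\eps_u$ and $w_u$ be the
averages of $\eps$ and $w$ over the preimage of $u$. Consider one of the pairs
$(x,y)$, $(x,xy)$, $(y,xy)$, and let $(u,u')$ be its image in $V\times V$. The
remaining element has image $u+u'$. In Lemma \ref{lm:block}, the product of the
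two values of $w$ occurs with the sign
\[e=\beta(u,u')D(u),\qquad e=\beta(u,u'),\qquad e=\beta(u,u')D(u)D(u'),\]
respectively. Fix $u$ and $u'$. By pairwise independence, the term $w_iw_j$ has
mean $ew_uw_{u'}$. The convex function $g$ is bounded below by an affine
function which agrees with it at $(w_u,ew_{u'})$. So, again by pairwise
independence, the term $\eps_kg(w_i,w_j)$ has mean at least
$\eps_{u+u'}\,g(w_u,ew_{u'})$.

Now average over $u,u'$. By the symmetry in $u$ and $u'$, the first sign may be
replaced by $\beta(u,u')D(u)$ and $\beta(u,u')D(u')$, each with weight $1/2$.
Then the sign $e$ has total weight $(3+e\kappa(u,u'))/2$. With the notation of
Lemma \ref{lm:form}, and using $S\leq1$, $\frac{13}3\bar\eps<1$ and
$6\bar\eps<\frac75$, we obtain
\[4\Lambda(h)\leq1+S-\E_v\,\eps_v\Gamma_v+6\bar\eps^2
\leq2-\E_v\,\eps_v\big(\Delta_v-\tfrac75\big)\leq2.\]
This is again a contradiction.

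So $\zeta$ is a central involution of $\bar M$. Let $N_\pm$ be the preimages of
$\langle\pm\zeta\rangle$ in $M$. They are normal, do not contain $-1$, and
$h_{N_\pm}(x)=(\bar h(x)\pm\bar h(\zeta x))/2$. Thus
$|h_{N_+}|+|h_{N_-}|\geq|\bar h|$, and one of the numbers $\nu(N_\pm)$ is less
than $8/13$. By \eqref{eq:barrier}, it is less than $3/13$. This contradicts the
choice of $N$ and proves the claim.

Let $\chi:M\to\bar M=\{\pm1\}$ be the natural map and put $m=\E\,h\chi$. Then
$|m|=1-\nu(N)>10/13$. The number $\Lambda(h)=\Lambda(h\chi)$ is the value of a
sign triple with means $(m,m,m)$, so it is at most $m^3+2(3/13)^2$ by Lemma
\ref{lm:triple}(ii). Hence $m$ is positive, and $h\neq\chi$ on a proportion
$(1-m)/2<3/26$ of $M$.
\end{proof}

\begin{theorem} \label{th:quarter}
Let $Q$, $Q'$ be Moufang $2$-loops, and let $f:Q\to Q'$ have defect less than
$1/4$. Then $f$ differs from a homomorphism in fewer than $|Q|/8$ places.
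\end{theorem}
\begin{proof}
We first note the following. If a subset of $Q$ has density $\sigma$, then it
contains at least two of $x,y,xy$ with probability at most $3\sigma^2$, and
exactly one of them with probability at least $3\sigma-6\sigma^2$.

We use induction on $|Q'|$, the case $|Q'|=1$ being trivial. Let $Z=\{1,z\}$ be
central of order $2$ in $Q'$. There is a homomorphism $\bar\varphi:Q\to Q'/Z$
which agrees with $f$ modulo $Z$ outside a set $\Sigma$ of density $\sigma<1/8$.
Define two lifts $f_1,f_2$ of $\bar\varphi$ which equal $f$ outside $\Sigma$ and
satisfy $f_2=f_1z$ on $\Sigma$. If exactly one of $x,y,xy$ lies in $\Sigma$,
then $f$ fails to be multiplicative at $(x,y)$, and exactly one of $f_1,f_2$
fails there. Hence
\[\tfrac12\big(\delta(f_1)+\delta(f_2)\big)\leq
\delta(f)-\tfrac12(3\sigma-6\sigma^2)+3\sigma^2\leq\delta(f),\]
and we may assume that $\delta(f_1)<1/4$.

The set $M=\{(x,u)\in Q\times Q'\mid uZ=\bar\varphi(x)\}$ is a Moufang $2$-loop
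with central involution $-1=(1,z)$. Let $h$ be $1$ on the graph of $f_1$ and
$-1$ elsewhere. Then $\Lambda(h)=1-2\delta(f_1)>1/2$. The kernel of the
homomorphism $\chi$ of Proposition \ref{pr:character} is the graph of a
homomorphism $\varphi:Q\to Q'$, which differs from $f_1$ on a set of density
less than $1/8$. So $\varphi$ differs from $f$ on a set of density
$\sigma'<1/4$. Finally, $3\sigma'-6\sigma'^2\leq\delta(f)<1/4$, while the left
hand side is at least $9/32$ for $1/8\leq\sigma'\leq1/4$. Thus $\sigma'<1/8$.
\end{proof}

If $f$ is injective, then $\varphi$ takes more than $|Q|/2$ values, so its
kernel is trivial. We have proved \cite[Conjecture 11.1]{DV}:

\begin{corollary} \label{co:quarter}
Two Moufang $2$-loops of order $n$ at distance less than $n^2/4$ are isomorphic.
\qed
\end{corollary}

\begin{remark}
The bound is attained even by a group and a nonassociative loop. On
$\F_2^3\times\F_2$, consider the code loop \cite{Griess} with multiplication
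\[(x,a)(y,b)=(x+y,\ a+b+x_2x_3y_1+x_1x_3y_2+x_1x_2y_3).\]
Its associator is $\det(x,y,z)$, and the two sides of the Moufang identity
differ by $\det(x,y,z)+\det(x+y,z,x)=0$. The cubic term is nonzero for $16$ of
the $64$ pairs $(x,y)$. So this loop has distance $n^2/4$ from the elementary
Abelian group. In particular, the bound $3n^2/8$ proposed in \cite[Conjecture
11.2]{DV} for Moufang loops with nonequivalent associators does not hold.
\end{remark}

For the class of all finite Moufang loops, we have not determined the best
constant. By Corollary \ref{co:quadratic} and the $3$-groups of \cite{D03}, it
lies between $1/16$ and $2/9$.

\begin{question}
Are two Moufang loops of order $n$ at distance less than $2n^2/9$ always
isomorphic?
\end{question}

\end{document}
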